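\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\vf}{\mathrm{vf}}
\DeclareMathOperator{\Cl}{Cl}
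\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Smooth rational curves on normal surfaces and klt varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the normal projective surfaces that have non-pseudo-effective canonical divisor and contain no smooth rational curve, with no restriction on the singularities or the characteristic. This answers a question of Zhuang and shows that his existence theorem for smooth rational curves holds for log canonical singularities but fails for rational ones. We also extend that theorem to complex klt varieties of every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal projective variety whose canonical divisor is not pseudo-effective. Then $X$ is covered by rational curves, but if $X$ is singular they may all be singular. Zhuang \cite{Zhu16} proved that a complex surface of this kind with quotient singularities contains a smooth rational curve, provided that each of its points lies on a smooth curve germ. The proviso excludes exactly the $E_8$ singularity. He asked whether the same holds for rational singularities, and for a classification of the exceptions \cite[Question 3.5]{Zhu16}. In this paper we solve the problem for all normal surfaces, and then extend his theorem to higher dimensions.

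The surfaces without smooth rational curves come from a single construction. Start with one of the following sets of data.
\begin{enumerate}
\item[(I)] $S$ is an $S(E_8)$, that is, a Du Val del Pezzo surface of degree one with an $E_8$ point. The curve $\Gamma\in|-K_S|$ is singular and lies in the smooth locus of $S$, $q$ is its singular point, and $m=1$.
\item[(II)] $S=\bP(1,a,b)$ with $2\le a<b$ coprime. The curve $\Gamma$ is the zero locus of the coordinate of weight one, $q\in\Gamma$ is a smooth point of $S$, and $m=a+b+1$.
\end{enumerate}
In both cases there is a rational $2$-form $\omega$ with divisor $-m\Gamma$. On the minimal resolution of $S$, blow up points $q_1=q,q_2,\dots,q_n$, where $n\ge1$ and $q_{i+1}$ lies on the exceptional curve $E_i$ of the $i$-th blowup. Let $e_i$ be the order of the pole of $\omega$ along $E_i$. We call the sequence \emph{admissible} if $e_i\ge1$ for all $i$ and $e_n=1$. In that case we can contract the strict transform of $\Gamma$ and all curves exceptional over $S$ other than $E_n$. We denote the result by $X(S,\Gamma;q_1,\dots,q_n)$ and say that it has type I or II.

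\begin{thmA}
Let $X$ be a normal projective surface over an algebraically closed field, with $K_X$ not pseudo-effective. Then $X$ contains no smooth rational curve if and only if it is one of the surfaces $X(S,\Gamma;q_1,\dots,q_n)$.

A surface of type I has an $E_8$ point. A surface of type II has exactly one singular point, which is rational and is either $E_8$ or not log canonical. This point lies on a smooth curve germ if and only if $e_i=1$ for some $i<n$.
\end{thmA}

So Zhuang's theorem remains true for log canonical surfaces, in every characteristic. It fails for infinitely many surfaces with rational singularities, one of which is
\[
\{(u^2-wz)^2-x^3=w^9u\}\subset\bP(1,3,4,5).
\]
In higher dimensions the condition on curve germs has to be imposed in codimension two (see Example \ref{ex:product}). With this change the theorem holds in general.

\begin{thmB}
Let $X$ be a complex projective klt variety of dimension at least two. Assume that
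\begin{enumerate}
\item $K_X$ is not pseudo-effective;
\item a general complete intersection surface in $X$ has a smooth curve germ through each of its points, or equivalently has no $E_8$ point.
\end{enumerate}
Then there is a smooth rational curve on $X$.
\end{thmB}

We prove more precisely that a klt variety which satisfies (1) and has no smooth rational curve is fibered by the surfaces of Theorem A (Theorem \ref{thm:fibration}). The proof uses the rational connectedness of the smooth locus of a klt Fano variety, established in recent preprints of Z.~Xu \cite{Xu26} and Chen--Tseng \cite{CT26}. That result settles the matter at once unless the minimal model program ends with a del Pezzo fibration. The difficulty in the remaining case is that a smooth curve in a fiber can become singular on $X$ when a flip is undone. Theorem A does not depend on these preprints.

The klt surfaces of Theorem A, and one further series of type I, were found in \cite{Zhu16}. Palka and Pe{\l}ka \cite{PP24} describe the non-klt del Pezzo surfaces of rank one, and their descendants with elliptic boundary generalize the construction of type I. Surfaces of type II are compactifications of $\bA^2$ with irreducible boundary, a class studied by Mondal \cite{Mon13}; for the corresponding valuations see \cite{FJ11}. To our knowledge, these works do not determine which surfaces contain smooth rational curves.

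Theorem A is proved in section 2 and Theorem B in section 3. Section 4 contains examples and the part of Zhuang's questions that remains open.

\smallskip

\paragraph*{\bf Conventions}
In section 2 the ground field is algebraically closed of any characteristic, and afterwards it is $\bC$. Surfaces are normal and projective, and pseudo-effectivity of a Weil divisor on a surface refers to Mumford's intersection pairing. An open subset is \emph{big} if its complement has codimension at least two.

\section{Proof of Theorem A}

We begin with a criterion in terms of the class group. For complex surfaces with rational singularities it is \cite[Proposition 2.5]{Zhu16}, and we use the same adjoint linear systems.

\begin{lem}\label{lem:criterion}
Let $X$ be a surface with $K_X$ not pseudo-effective. The following are equivalent:
\begin{enumerate}
\item $X$ has no smooth rational curve;
\item $\Cl(X)$ is generated by an effective divisor $D\sim-K_X$.
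\end{enumerate}
If they hold, then $X$ is rational and has rational singularities.
\end{lem}

\begin{proof}
By duality $H^2(\cO_X)=0$. Hence for every effective divisor $C$ there is an exact sequence
\begin{equation}\label{eq:adj}
H^1(\cO_X)\to H^1(\cO_C)\to H^0(X,K_X+C)^\vee\to0 .
\end{equation}
If (2) holds and $C$ is an integral curve, then $C\sim kD$ with $k\ge1$. So $H^1(\cO_C)\ne0$, which gives (1).

Assume (1), and let $\pi:Y\to X$ be a resolution. As $K_Y$ is not pseudo-effective, $Y$ is birationally ruled. As $X$ is normal and $H^2(\cO_X)=0$, the scheme $\Pic^0_X$ is an abelian variety of dimension $h^1(\cO_X)$. If it is nonzero, then $X$ has a nonconstant morphism to an abelian variety, which on $Y$ factors through the ruling. The $\pi$-exceptional curves then lie in fibers of the ruling, and a general fiber is a smooth rational curve on $X$. Thus $H^1(\cO_X)=0$.

Now \eqref{eq:adj} gives $|K_X+C|\ne\emptyset$ for every integral curve $C$, hence for every nonzero effective divisor. Fix an integral curve $C$. Since $K_X$ is not pseudo-effective, there is a largest $k\ge1$ with $|C+kK_X|\ne\emptyset$, and then $C+kK_X\sim0$. So $K_X$ generates $\Cl(X)$, and $|-K_X|=|C+(k-1)K_X|$ is nonempty.

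Finally, (2) implies that $\Pic(Y)$ is finitely generated, so the ruled surface $Y$ is rational. The Leray spectral sequence and $H^1(\cO_Y)=H^2(\cO_X)=0$ give $R^1\pi_*\cO_Y=0$.
\end{proof}

Let $p$ be a rational singularity, with fundamental cycle $Z$ on its minimal resolution. Then $\chi(\cO_Z)=1$, the multiplicity of $p$ is $-(Z^2)$, and the maximal ideal of $p$ generates $\cO(-Z)$ \cite{Art66}. So a curve $C$ with strict transform $\tilde C$ satisfies
\begin{equation}\label{eq:mult}
\mult_pC=(\tilde C.Z).
\end{equation}
In particular, $p$ lies on a smooth curve germ if and only if some coefficient of $Z$ equals one \cite{GL97}.

In the next two lemmas, $X$ satisfies the conditions of Lemma \ref{lem:criterion} and $\pi:Y\to X$ is its minimal resolution.

\begin{lem}\label{lem:cycle}
Some member of $|-K_X|$ contains a singular point of $X$. Any such member $D$ contains exactly one singular point $p$ of $X$, and all the other singular points are of type $E_8$. If $Z$ is the fundamental cycle of $p$, then
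\[
(\tilde D.Z)=2\qquad\text{and}\qquad K_Y+\tilde D+Z\sim0 .
\]
\end{lem}

\begin{proof}
Every $D\in|-K_X|$ generates $\Cl(X)$, so it is integral. Moreover $\tilde D$ and the exceptional curves form a basis of the unimodular lattice $\Pic(Y)$. A singular point outside $D$ is rational and Gorenstein, hence Du Val. Its exceptional curves span an orthogonal summand of $\Pic(Y)$, so it is of type $E_8$.

If $D$ lies in the smooth locus, then $\tilde D$ also spans an orthogonal summand, so $(K_Y^2)=(D^2)=1$. Then $\rho(Y)=9$, so $X$ is singular, and $h^0(-K_Y)\ge2$ by Riemann--Roch. Thus another member of $|-K_X|$ contains a singular point.

Let $D$ be such a member, and write $K_Y+\tilde D+A\sim0$ with $A$ exceptional. The divisor $-A$ is $\pi$-nef. Hence $A$ is at least the fundamental cycle over each singular point on $D$, and it is zero over the other points. By \eqref{eq:adj} on $Y$, we have $h^1(\cO_{\tilde D})=h^0(-A)=0$. So $\tilde D\cong\bP^1$, and $(\tilde D.A)=2$ by adjunction.

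As $D$ is not a smooth rational curve, it is singular at some singular point $p$ of $X$. By \eqref{eq:mult}, $(\tilde D.Z)\ge2$. It follows that equality holds and that $D$ contains no other singular point of $X$. Now $\chi(\cO_{\tilde D+Z})=1+1-2=0$, so
\[
h^0(Z-A)=h^0(K_Y+\tilde D+Z)=h^1(\cO_{\tilde D+Z})>0 .
\]
Since $A\ge Z$, we get $A=Z$.
\end{proof}

Next we run a minimal model program, following the idea of \cite[Lemma 2.13]{Zhu16}.

\begin{lem}\label{lem:model}
Let $D$ be as in Lemma \ref{lem:cycle}. There are data $(S,\Gamma,q)$ of type I or II and an isomorphism $X\setminus D\cong S\setminus\Gamma$ under which the center of $D$ on $S$ is $q$.
\end{lem}

\begin{proof}
Let $Y'\to X$ be the minimal resolution of $p$ alone. Then $Y'$ has only $E_8$ points, so it is locally factorial. The anticanonical divisor $B=\tilde D+Z$ lies in its smooth locus, and the components of $B$ form a basis of $\Pic(Y')$. Contract $(-1)$-curves in $B$ and its images for as long as possible. We obtain $Y'\to W$ and a divisor $B_W$ with the same properties. Since each contracted curve appears in the anticanonical divisor, $Y'\to W$ is an isomorphism over the points where $B_W$ has multiplicity at most one.

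Suppose that an integral curve $C\subset W$ has $(C^2)<0$ and $(K_W.C)<0$. Being Cartier, $C$ is a $(-1)$-curve in the smooth locus, by adjunction. It is not a component of $B_W$, and $(C.B_W)=1$. So it lifts isomorphically to $Y'$, where $(C.Z)\le1$. By \eqref{eq:mult} its image on $X$ is a smooth rational curve, a contradiction. By the cone and contraction theorems (see \cite{Tan14} for positive characteristic), either $\rho(W)=1$ or $W$ is a Mori fiber space over a curve.

If $\rho(W)=1$, then $B_W=m\Gamma$ with $(\Gamma^2)=1$ by unimodularity. Thus $m^2=(K_W^2)=9-8k$, where $k$ is the number of $E_8$ points. If $k=0$, then $W=\bP^2$ and $\Gamma$ is a line, so $X\setminus D\cong\bA^2$. If $k=1$, then $W$ is an $S(E_8)$. As $B$ is reducible, at least one curve was contracted. The first one is $\tilde D$, because $Z$ contains no $(-1)$-curve. Its image is a singular point of $\Gamma$, and we have data of type I.

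If $W$ is a Mori fiber space over a curve, then each reduced fiber is an integral Cartier divisor $C$ with $(C^2)=0$ and $(K_W.C)<0$. So $C$ is smooth, and hence so is $W$. Thus $W=\mathbb F_e$ with $e\ne1$. The two components $\Gamma_1,\Gamma_2$ of $B_W$ have coprime degrees on a fiber $F$, and $(B_W.F)=2$. If both are sections, we may assume $\Gamma_2\sim\Gamma_1+F$. Then $(K_W^2)=8$ gives $(\Gamma_1^2)=1$, which forces $e=1$. So they are a section and a fiber, and again $X\setminus D\cong\bA^2$.

It remains to treat the case $X\setminus D\cong\bA^2$. The function $\delta=-\ord_D$ is positive on nonconstant polynomials. Choose coordinates $x,y$ with $\delta(x)+\delta(y)$ minimal, and write $(\delta(x),\delta(y))=(da,db)$ with $a\le b$ coprime. Compactify $\bA^2$ to $S=\bP(1,a,b)$, with boundary $\Gamma$. The form $dx\wedge dy$ has a simple pole along $D$ and a pole of order $a+b+1$ along $\Gamma$. So the center of $D$ is a closed point $q\in\Gamma$. Since $\delta(y^a/x^b)=0$, the point $q$ is not torus fixed. It is therefore a smooth point of $S$, at which $y^a/x^b$ takes a value $c\ne0$. If $a=1$, then $\delta(y-cx^b)<\delta(y)$, contrary to minimality. So we have data of type II.
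\end{proof}

We now check that the construction in the introduction works. Fix an admissible sequence, let $\nu:Y\to S$ be the resulting smooth surface, and put $B=-\dv_Y(\omega)\ge0$. Let $G$ be the union of the curves to be contracted. In both types $\Gamma$ generates $\Cl(S)$, and
\begin{equation}\label{eq:seed}
m(\Gamma^2)\le1 .
\end{equation}
For type II, this inequality reads $a+b+1\le ab$.

\begin{prop}\label{prop:exist}
There is a contraction $\pi:Y\to X$ of $G$ onto a projective surface, and $\pi$ is the minimal resolution. The curve $D=\pi(E_n)$ generates $\Cl(X)$, and $D\sim-K_X$.
\end{prop}

\begin{proof}
Let $\Theta$ be the divisor supported over $q$ with $(\Theta.E_i)=0$ for $i<n$ and $(\Theta.E_n)=-1$. Write $\Theta=\sum\mu_iE_i^*$, where $E_i^*$ is the total transform of $E_i$. Then $\mu_n=1$, and for $i<n$ the number $\mu_i$ is the sum of those $\mu_j$ for which $q_j$ lies on the strict transform of $E_i$. So $\mu_1\ge\dots\ge\mu_n=1$.

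Put $\ell=(\tilde\Gamma.\Theta)\ge\mu_1$ and $M=-(\Theta^2)=\sum\mu_i^2$. Intersecting $K_Y+B\sim0$ with $\Theta$ gives $\sum\mu_i=m\ell-1$. Therefore
\begin{equation}\label{eq:M}
M=\ell\sum\mu_i-\sum\mu_i(\ell-\mu_i)\le m\ell^2-2\ell+1<m\ell^2 .
\end{equation}
The divisor $N=\nu^*\Gamma-\frac{(\Gamma^2)}{\ell}\Theta$ is orthogonal to the components of $G$, and $(N.E_n)>0$. The coefficients of $E_n$ in $\nu^*\Gamma$ and in $\Theta$ are $\ell$ and $M$. So its coefficient in $N$ is
\begin{equation}\label{eq:c}
c=\ell-(\Gamma^2)M/\ell,
\end{equation}
which is positive by \eqref{eq:seed} and \eqref{eq:M}. Hence $(N^2)=c(N.E_n)>0$, and $G$ is negative definite by the Hodge index theorem. By the negativity lemma $N-cE_n$ is effective, so $N$ is nef.

For every nonzero effective divisor $G'$ supported on $G$, we have $(K_Y+G'.N)=-(E_n.N)<0$. So $h^1(\cO_{G'})=h^0(K_Y+G')=0$. By Artin's criterion \cite[Theorem 2.3]{Art62}, $G$ can be contracted to a projective surface.

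No component of $G$ is a $(-1)$-curve. Indeed, each $E_i$ with $i<n$ has been blown up. In type I we have $(\tilde\Gamma^2)\le-3$. In type II, the strict transform of $\Gamma$ is already negative on the minimal resolution of $S$, and it is then blown up. Finally, $E_n$ and the components of $G$ generate $\Pic(Y)$, and $\pi_*B=D$.
\end{proof}

\begin{thm}\label{thm:class}
A surface with $K_X$ not pseudo-effective has no smooth rational curve if and only if it is isomorphic to some $X(S,\Gamma;q_1,\dots,q_n)$.
\end{thm}

\begin{proof}
The listed surfaces have no smooth rational curve, by Proposition \ref{prop:exist} and Lemma \ref{lem:criterion}. Conversely, take $D$ and $(S,\Gamma,q)$ from Lemma \ref{lem:model}. Blow up the successive centers $q_1,\dots,q_n$ of $D$ until it appears as $E_n$. The form $\omega$ has no zeros or poles on $X\setminus D$, so $\dv_X(\omega)=-D$ and $e_n=1$.

Suppose that $i$ is the first index with $e_i\le0$. Then $-\dv(\omega)$ is effective of multiplicity at most one at $q_i$. Hence $\omega$ has no pole along any divisor centered at $q_i$, contrary to $e_n=1$. So the sequence is admissible. The surfaces $X$ and $X(S,\Gamma;q_1,\dots,q_n)$ are isomorphic in codimension one, hence isomorphic.
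\end{proof}

A surface of type I retains the $E_8$ point of $S$. The following proposition therefore completes the proof of Theorem A.

\begin{prop}\label{prop:sing}
A surface $X$ of type II has a unique singular point $p$, and $p$ is rational. Moreover:
\begin{enumerate}
\item $p$ lies on a smooth curve germ if and only if $e_i=1$ for some $i<n$;
\item if $p$ is log canonical, then it is of type $E_8$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $X\setminus D\cong\bA^2$. So the first assertion follows from Lemmas \ref{lem:criterion} and \ref{lem:cycle}, which also show that the fundamental cycle is $B-E_n$. In this cycle $\tilde\Gamma$ has coefficient $m>1$. A curve over a singular point of $S$ has coefficient at least $1/b$ in $\nu^*\Gamma$, hence at least $m/b>1$ in $B$. This proves (1).

We have $\pi^*D=N/c$ and $K_Y=\pi^*K_X+\pi^*D-B$. So the discrepancy of $\tilde\Gamma$ is $1/c-m$. If $p$ is log canonical, then $c\le1/(a+b)$. Put $k=ab-m\ge0$. By \eqref{eq:M} and \eqref{eq:c},
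\[
k\ell+2-\frac1\ell\le abc\le\frac{ab}{a+b}=1+\frac{k+1}{a+b}\le1+\frac{k+1}5 .
\]
This forces $k=0$ and $\ell=1$. Hence $(a,b)=(2,3)$, all $\mu_i$ equal $1$, and $n=5$. For $i\ge2$, the point $q_i$ then lies on no component of the boundary other than $E_{i-1}$. So $G$ consists of $(-2)$-curves, with chains of lengths $1$, $2$ and $4$ attached to $\tilde\Gamma$. This is the $E_8$ configuration.
\end{proof}

\begin{cor}\label{cor:lc}
A log canonical surface with $K_X$ not pseudo-effective and without $E_8$ points contains a smooth rational curve.
\end{cor}

\section{Proof of Theorem B}

By an \emph{orbifold} we mean a smooth connected separated Deligne--Mumford stack with trivial generic stabilizer and quasi-projective coarse space. Examples are root stacks along smooth divisors, and the canonical stack of a quasi-projective variety with quotient singularities. Every orbifold has the form $[V/\mathrm{GL}_r]$ with $V$ quasi-affine \cite[Theorems 1.1 and 1.2]{Tot04}.

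A map $h$ from $\bP^1$ to an orbifold is \emph{free} if $h^*T$ is nef, and \emph{very free} if $h^*T$ is ample. Our source curves carry no stack structure, so their deformation theory is the same as for maps to smooth varieties. In particular, a general deformation of a free map lies in any given big open subset and meets any given dense open subset \cite[II.3]{Kol96}. We use the following results.

\begin{thm}\label{thm:input}
Let $F$ be a klt Fano variety of positive dimension.
\begin{enumerate}
\item There is a very free map $\bP^1\to F_\reg$ \cite[Corollary 1.2]{Xu26}, \cite[Corollary 6.2]{CT26}.
\item If $\dim F=2$, there is such a map through every point of $F_\reg$ \cite{Xu12}.
\end{enumerate}
\end{thm}

Part (1) has a version for pairs; compare \cite[Theorem 0.1]{CT26}.

\begin{cor}\label{cor:root}
Let $(T,\Delta)$ be a projective klt pair of positive dimension, where $\Delta=\sum(1-\frac1{m_j})P_j$ and $H=-(K_T+\Delta)$ is ample. Let $\cT$ be the root stack with orders $m_j$ over the locus where $T$ and $\sum P_j$ are smooth. Then there is a very free map $\bP^1\to\cT$.
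\end{cor}

\begin{proof}
Let $R=\bigoplus_{k\ge0}H^0(T,\lfloor kH\rfloor)$ and $\hat T=\Proj R[w]$ with $\deg w=1$. We use the correspondence between klt cones and log Fano pairs \cite[40--42]{Kol04}. It shows that $\Spec R$ is klt. Since $\bG_m$ acts freely in codimension one on $\Spec R[w]$, it then shows that $\hat T$ is a klt Fano variety. Away from its vertex, $\hat T$ maps to $T$ with one-dimensional fibers and with multiplicity $m_j$ over $P_j$. So a big open subset of $\hat T_\reg$ maps dominantly to $\cT$. Take the image of a general very free curve in this subset.
\end{proof}

We will obtain smooth curves from the following standard dimension count.

\begin{lem}\label{lem:embed}
Let $U$ be a smooth variety and $h:\bP^1\to U$ a free map such that $h^*T_U$ has at least three positive summands. Then a general deformation of $h$ is an embedding.
\end{lem}

\begin{proof}
The hypothesis is open in $h$. The sections of $h^*T_U$ that vanish at a point $x$ have at least three independent values at any $y\ne x$, and at least three independent derivatives at $x$. So each of the conditions $h(x)=h(y)$ and $dh(x)=0$ has codimension at least three. The points $x,y$ vary in only two parameters.
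\end{proof}

Our next goal is to lift rational curves through a del Pezzo fibration while avoiding its singularities. Let $\cU\to B$ be a smooth morphism of relative dimension two from an orbifold to a smooth projective curve. It need not be proper. Let $\cU^\vf$ be the open set of points that lie on a very free curve in their fiber.

Let $\Sigma\subset B$ be finite and let $\sigma$ be a section over $B\setminus\Sigma$. For $b\in\Sigma$ with local parameter $t$, put $R=\bC[[t,s]]$, with maximal ideal $\fm$. A \emph{cap} for $\sigma$ at $b$ is a $B$-morphism $\Spec R\setminus\{\fm\}\to\cU$ that restricts to $\sigma$ on $s=0$. Thus a cap is a local deformation of $\sigma$ whose generic member stays in $\cU$.

The following local-to-global statement is in the spirit of Roth--Starr \cite{RS09}. Related arguments appear in \cite{XX26} and, as reported there, in unpublished work of Starr and Tian.

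\begin{lem}\label{lem:glue}
Assume that $\sigma$ meets $\cU^\vf$ and has a cap at every point of $\Sigma$. Let $b_0\in B\setminus\Sigma$. Then there is a section $\sigma':B\to\cU$ with $\sigma'(b_0)=\sigma(b_0)$ and $H^1(B,\sigma'^*T_{\cU/B}(-2b_0))=0$.
\end{lem}

\begin{proof}
Write $\cU=[V/\mathrm{GL}_r]$ with $V$ quasi-affine. Embed $V$ equivariantly as an open subset of a closed subvariety $\bar V\subset B\times\bA^N$, where $\bA^N$ is a representation. A $B$-morphism to $[\bar V/\mathrm{GL}_r]$ is then a vector bundle of rank $r$, together with a section of the associated $\bA^N$-bundle that satisfies the equations of $\bar V$. Let $I$ be the ideal of $\bar V\setminus V$.

\emph{Step 1: varying the caps.} Fix $b\in\Sigma$. Vector bundles on $\Spec R\setminus\{\fm\}$ are trivial, and functions on it extend to $\Spec R$. So the cap comes from a point $x\in\bar V(R)$ with $I(x)\supset\fm^k$ for some $k$.

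The point $x$ sends the prime $(s)$ into $V$, which is smooth over $B$, say of relative dimension $e$. Choose $N-e$ equations $\Phi$ of $\bar V$ that define $V$ near the image of $(s)$. Split the coordinates as $x=(y,z)$ so that the square matrix $J=\Phi_z(x)$ has determinant $\delta\notin(s)$. Let $J^*$ be the adjugate of $J$, and put $\theta=t^{k+1}\delta$. Taylor expansion gives
\[
\Phi(y+\theta\delta u,\,z+\theta v)=\theta J\bigl(v+J^*\Phi_y(x)u+t^{k+1}J^*Q(u,v)\bigr),
\]
where $Q$ has coefficients in $R$ and order at least two. The bracket vanishes for a unique power series $v=v(u)$ over $R$ with $v(0)=0$. Put $x(u)=(y+\theta\delta u,z+\theta v(u))$. It satisfies all the equations of $\bar V$, since this can be checked after localizing the domain $R[[u]]$ at the prime $(s,u)$.

For every $u\in sR^e$ we have $x(u)\equiv x \pmod{\fm^{k+1}}$. So $I(x(u))\supset\fm^k$ by Nakayama's lemma, and $x(u)$ is again a cap for $\sigma$. The vectors $\partial x/\partial u_i$ at $s=u=0$ form a basis of $T_{V/B}$ over $\bC((t))$. Their images therefore span a $\bC[[t]]$-lattice $\Lambda_b$ in $\sigma^*T_{\cU/B}\otimes\bC((t))$. Let $\cE$ be the vector bundle on $B$ that extends $\sigma^*T_{\cU/B}(-b_0)$ by these lattices.

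\emph{Step 2: adding teeth.} Choose a nonempty finite set of points $c_i\notin\Sigma\cup\{b_0\}$ and very free maps $h_i:\bP^1\to\cU_{c_i}$ with $h_i(0)=\sigma(c_i)$. Their tangent vectors $v_i$ at $0$ can be taken general. Let $\cE'\supset\cE$ be the sheaf of sections with at most a simple pole in the direction $v_i$ at each $c_i$. The dual of $H^1(\cE')$ is the space of sections of $\cE^\vee\otimes\omega_B$ that annihilate every $v_i$. So by adding points one at a time we can arrange that $H^1(\cE')=0$.

Take formal coordinates $(t,u)$ on $\cU$ at $\sigma(c_i)$, with $t$ a local parameter on $B$ and with $\sigma$ given by $u=0$. As $h_i$ is free, it extends to a $B$-morphism
\[
g_i:\Spec\bC[[t,u]]\times\bP^1\to\cU,\qquad g_i(t,u,0)=(t,u).
\]
Given $u\in sR^2$ and $\varepsilon\in s\bC[[s]]$, we get a map $g_i(t,u,\xi)$ to $\cU$ from the subscheme $\{t\xi_1=\varepsilon\xi_0\}$ of $\Spec R\times\bP^1$, where $\xi=\xi_1/\xi_0$. Modulo $s$, this map is the union of $\sigma$ and $h_i$. Where $t\ne0$, it is $g_i(t,u,\varepsilon/t)$.

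\emph{Step 3: matching.} Let $B^*$ be the affine curve $B\setminus(\Sigma\cup\{c_i\})$. By induction on $n$ we construct a deformation $\sigma_n$ of $\sigma|_{B^*}$ over $\bC[s]/s^n$, constant at $b_0$. At the same time we choose the parameters $u$ and $\varepsilon$ of Steps 1 and 2 modulo $s^n$, so that $\sigma_n$ agrees with each local map over $\bC((t))[s]/s^n$.

Given such data, lift them arbitrarily modulo $s^{n+1}$. This is possible because $B^*$ is affine and $\cU\to B$ is smooth. At each point of $B\setminus B^*$, the two lifts differ by $s^n$ times an element of $\cE'\otimes\bC((t))$. Changing the lift of $\sigma_n$ changes these elements by an arbitrary section in $H^0(B^*,\cE')$. Changing the parameters at a point by multiples of $s^n$ changes the element there by an arbitrary member of $\cE'\otimes\bC[[t]]$. At $b\in\Sigma$ this is the definition of $\Lambda_b$. At $c_i$, the parameter $u$ supplies the regular sections and $\varepsilon$ supplies the pole. Since $H^1(\cE')=0$, all the differences can be made zero. The identifications for successive $n$ are compatible, because $\cU$ has no infinitesimal automorphisms.

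\emph{Step 4: algebraization.} In the limit we obtain parameters $u$ and $\varepsilon$ at each point. Let $\cC$ be the proper flat curve over $\bC[[s]]$ obtained from $B\times\Spec\bC[[s]]$ by the modification $t\xi_1=\varepsilon\xi_0$ at each $c_i$. Formal gluing of vector bundles and their sections gives compatible maps from the reductions of $\cC$ modulo $s^n$ to $[\bar V/\mathrm{GL}_r]$. By Grothendieck's existence theorem they come from a map defined on $\cC$.

The zero set of the pullback of $I$ meets the closed fiber only in $\Sigma$, and by Step 1 it is isolated there. By properness it misses the generic fiber. The component of the generic fiber that dominates $B$ is therefore a section of $\cU$ over $B_{\bC((s))}$. It passes through $\sigma(b_0)$ and meets $\cU^\vf$. Spreading out and specializing gives such a section over $\bC$.

Finally, attach sufficiently many general very free curves in fibers to this section and smooth the comb, keeping the point over $b_0$ fixed. As in \cite[\S2]{GHS03} and \cite{HT06}, the resulting section has the required vanishing.
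\end{proof}

Caps pull back under finite covers of $B$. We use this in the next two proofs.

\begin{lem}\label{lem:stacky}
Let $\cF$ be the canonical stack of a klt del Pezzo surface $F$. Every point of $\cF$ lies on a very free map $\bP^1\to\cF$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:input}(2) we need only treat a singular point $w$. As rational curves in $F_\reg$ cover $F_\reg$, there is a nonconstant map $\bP^1_{\bC((s))}\to F_\reg$ through a point that specializes to $w$. After extracting a root of $s$, it extends to a map from a regular semistable model to $F$. Some component of the closed fiber maps onto a curve through $w$. Contract all the other components.

We get a rational map $\bP^1_{\bC[[s]]}\dashrightarrow F$ which is a morphism to $F_\reg$ outside finitely many closed points. Its restriction $h:\bP^1\to F$ to $s=0$ satisfies $h(b_0)=w$ for some $b_0$. Thus $h$ defines a rational section of $\cF\times\bP^1\to\bP^1$ that has a cap at every point. After a cyclic cover of $\bP^1$ that is suitably ramified at $b_0$, this section extends over $b_0$. Now apply Lemma \ref{lem:glue}.
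\end{proof}

The next proof makes the branch points of a multisection collide, an idea taken from \cite{GHS03}.

\begin{prop}\label{prop:section}
Let $\cU\to\bP^1$ be a smooth surjective morphism from an orbifold. Assume that over a dense open set $B^0$ it is proper, and that its fibers there are canonical stacks of klt del Pezzo surfaces. Then after a finite base change $\bP^1\to\bP^1$ it has a section along which the relative tangent bundle is ample.
\end{prop}

\begin{proof}
By Lemma \ref{lem:stacky}, $\cU^\vf$ contains all the fibers over $B^0$.

We first find a complete multisection. Take a finite cover $C\to\bP^1$ over which the generic fiber becomes rational. At each of the finitely many points of $C$ not over $B^0$, smoothness and surjectivity give a nonempty $t$-adically open set of formal sections of $\cU$. By weak approximation for $\bA^2$, there is a rational section over $C$ that extends over all these points. By properness, it extends over the remaining points after a further cover of $C$. So we have a finite cover $\pi:C\to\bP^1$ that lifts to $\cU$. By Lemma \ref{lem:glue} we may assume that $H^1(C,T_{\cU/\bP^1}|_C)=0$.

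Choose a coordinate $b$ on $\bP^1$ such that $0\in B^0$ and $\pi$ is \'etale over $\infty$. By the vanishing, the lift deforms along with the maps $\lambda\pi$ for $\lambda\in\bG_m$. So $\lambda\pi$ lifts to $\cU$ over a curve that dominates $\bG_m$. Take a place of this curve over $\lambda=0$. We obtain a nonzero $\lambda\in s\bC[[s]]$ and a lift $C_{\bC((s))}\to\cU$ of $\lambda\pi$.

Put $\tau=1/b$, and use $z=1/\pi$ as a formal coordinate at a point of $\pi^{-1}(\infty)$. The substitution $z=\lambda\tau$ defines a map $\Spec\bC[\tau][[s]]\to C$ on which $\lambda\pi=b$. Hence we get a morphism over $\bP^1$
\[
\Spec\bC[\tau][[s]]\setminus\{s=0\}\to\cU .
\]
The generic point of $\{s=0\}$ lies over $B^0$. By the valuative criterion for proper tame stacks \cite[Theorem 3.1]{BV24}, the morphism extends over this point once we extract a root of $s$. It is then defined outside finitely many closed points. Its restriction to $s=0$ is a rational section with a cap at every point other than $b=0$. As $0\in B^0$, this section extends over $0$ after a base change $b\mapsto b^k$. Lemma \ref{lem:glue} finishes the proof.
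\end{proof}

A dominant rational map is \emph{almost holomorphic} if it restricts to a proper morphism between dense open sets. Campana showed that fibrations of general type on smooth orbifolds have this property \cite[Th\'eor\`eme 8.17]{Cam07}. We need a variant for klt varieties. We use two facts about a differential form on the smooth locus of a klt variety. It extends to any resolution \cite[Theorem 1.4]{GKKP11}. More generally, it has a functorial pullback under every morphism from a klt variety, even one with image in the singular locus \cite[Theorem 5.2]{Keb13}.

\begin{lem}\label{lem:holo}
Let $\varphi:X\dashrightarrow Z$ be a dominant rational map from a projective klt variety to a smooth projective variety. Let $\omega$ be a nonzero rational form of top degree on $Z$, and let $L$ be the Weil divisor of zeros and poles of $\varphi^*\omega$. Suppose that there is a $\bQ$-divisor $\Delta$ on $Z$ such that $K_Z+\Delta$ is pseudo-effective and $L\ge\varphi^*(\dv\omega+\Delta)$. Then $\varphi$ is almost holomorphic.
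\end{lem}

\begin{proof}
Let $E$ be a prime divisor over $X$ that dominates $Z$. Call $E$ \emph{dicritical} if the general fiber of $E$ over its center in $X$ has positive-dimensional image in $Z$. If $\varphi$ is not almost holomorphic, the exceptional locus of the normalized graph over $X$ has a component that dominates $Z$. Any divisor centered on this component is dicritical. So it suffices to show that there is no dicritical divisor.

Let $O$ be the local ring of $X$ at the generic point of the center of $E$. We claim that if $k>0$ and $\dv h+kL\ge0$ on $\Spec O$, then
\begin{equation}\label{eq:ord}
\ord_Eh\ge0,\quad\text{with strict inequality if $E$ is dicritical.}
\end{equation}

Suppose first that $L$ is $\bQ$-Cartier on $\Spec O$. It is enough to treat the case where $k$ is its index and $\dv h+kL=0$. Shrink $X$, and let $\tilde X\to X$ be the normal cover obtained by adjoining $r=h^{1/k}$. It is \'etale in codimension one, so $\tilde X$ is klt. The form $\eta=r\varphi^*\omega$ is regular on $\tilde X_\reg$. Take a resolution of $\tilde X$ that has a morphism $g$ to $Z$ and contains a divisor $\tilde E$ over $E$. On it, $\eta=rg^*\omega$ is regular. Since $\tilde E$ dominates $Z$, the form $g^*\omega$ is regular and nonzero at its generic point. So $\ord_{\tilde E}r\ge0$.

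If equality holds, the pullback of $\eta$ to $\tilde E$ is a nonzero multiple of $(g|_{\tilde E})^*\omega$. By functoriality, it is generically pulled back from the image of $\tilde E$ in $\tilde X$. So the tangent vectors to the general fiber of $\tilde E\to\tilde X$ lie in the kernel of $(g|_{\tilde E})^*\omega$, which is the kernel of $d(g|_{\tilde E})$. Hence $E$ is not dicritical.

Suppose now that $L$ is not $\bQ$-Cartier on $\Spec O$. As $X$ is klt, the algebras $\bigoplus_{k\ge0}\cO_X(\pm kL)$ are finitely generated \cite{BCHM10}. Let $X^-\to X$ be the small klt modification on which $-L$ is relatively ample. For some $l>0$ there is a section $h'$ of $\cO(-lL)$ on $\Spec O$ that generates this sheaf at the center of $E$ on $X^-$. The first case, applied to $1/h'$ on $X^-$, gives $\ord_Eh'\le0$. The function $h^lh'^k$ lies in $O$. It is not a unit, for otherwise $\dv h+kL=0$. So $l\ord_Eh>-k\ord_Eh'\ge0$. This proves \eqref{eq:ord}.

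Assume that $E$ is dicritical. By \eqref{eq:ord} and finite generation, there is $\epsilon>0$ such that $\ord_Eh\ge\epsilon k$ whenever $\dv h+kL\ge0$ on $\Spec O$. Let $A$ be an effective ample divisor on $Z$, and choose $0\ne a\in O$ with $\dv a\ge\varphi^*A$. For every rational $\delta>0$, the divisor $K_Z+\Delta+\delta A$ is big. So there are $k>0$ with $k\delta\in\mathbb Z$ and $h\in\bC(Z)^*$ such that
\[
\dv h+k(\dv\omega+\Delta+\delta A)\ge0 .
\]
Then $\dv(a^{k\delta}\varphi^*h)+kL\ge0$ on $\Spec O$. As $\ord_E\varphi^*h=0$, we get $\delta\ord_Ea\ge\epsilon$. This is false for small $\delta$.
\end{proof}

\begin{thm}\label{thm:fibration}
Let $X$ be a projective klt variety that has no smooth rational curve and whose canonical divisor is not pseudo-effective. Then there is an almost holomorphic map $X\dashrightarrow Z$ whose general fiber is a klt surface from Theorem \ref{thm:class}. In particular, the general fiber has an $E_8$ point.
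\end{thm}

\begin{proof}
By \cite{BCHM10}, a minimal model program on a small $\bQ$-factorialization of $X$ ends with a Mori fiber space $f:X'\to Z$. Here $X'$ is klt and $Z$ is $\bQ$-factorial. The map $X'\dashrightarrow X$ contracts no divisor, so it is an open immersion on a big open subset of $X'$. Hence a big open subset of the general fiber $F$ of $f$ embeds in $X$. This excludes $\dim F=1$. By Theorem \ref{thm:input}(1) and Lemma \ref{lem:embed}, it also excludes $\dim F\ge3$. So $\dim F=2$. By Theorem A we may assume $\dim Z>0$.

\emph{Step 1: the orbifold base.} Choose a resolution $Z_1\to Z$ such that every prime divisor of $X$ dominates either $Z_1$ or a prime divisor of $Z_1$, under the induced map $\varphi:X\dashrightarrow Z_1$. For a prime divisor $P\subset Z_1$, let $m_P$ be the least multiplicity of $\varphi^*P$ along a divisor of $X$ that dominates $P$. If there is no such divisor, call $P$ \emph{missing}. Missing divisors are exceptional over $Z$.

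Put $\Delta_Z=\sum_{P\subset Z}(1-\frac1{m_P})P$. By the canonical bundle formula \cite[Theorem 4.1 and its proof]{Amb05}, there is a klt pair $(Z,\Theta)$ in which the coefficient of each $P$ is at least $1-\gamma_P$. Here $\gamma_P$ is the log canonical threshold of $f^*P$ over the generic point of $P$. As $\gamma_P\le1/m_P$, the pair $(Z,\Delta_Z)$ is klt. We may assume that $Z_1$ is a log resolution of it.

For missing $P$, choose an integer $m_P$ so large that $1-\frac1{m_P}$ exceeds the coefficient of $P$ in the crepant pullback of $(Z,\Delta_Z)$. Put $\Delta=\sum_{P\subset Z_1}(1-\frac1{m_P})P$. Then $(Z_1,\Delta)$ is klt.

\emph{Step 2: $K_{Z_1}+\Delta$ is pseudo-effective.} Suppose not. Run the $(K_{Z_1}+\Delta)$-MMP over $Z$. By the negativity lemma it contracts all the missing divisors. Then run an absolute MMP, ending with a pair $(Z_2,\Delta_2)$ that has a Mori fiber structure. Let $\cZ$ be the root stack of $(Z_2,\Delta_2)$ over a big open set on which $Z_2$ and the support of $\Delta_2$ are smooth. Corollary \ref{cor:root}, applied to a general fiber, gives a nonconstant free map $h:\bP^1\to\cZ$.

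A klt variety has quotient singularities outside codimension three \cite[Proposition 9.3]{GKKP11}. So there is a smooth dense open set $Z^0$, common to $Z$ and $Z_2\setminus\operatorname{Supp}\Delta_2$, such that $f^{-1}(Z^0)$ has quotient singularities. After shrinking $Z^0$, the canonical stack of $f^{-1}(Z^0)$ is smooth over $Z^0$, and its fibers are canonical stacks of klt del Pezzo surfaces.

For each prime divisor $P\subset Z_2\setminus Z^0$, choose a divisor $G_P\subset X$ that dominates $P$ with multiplicity $m_P$. Take a normal projective compactification of $f^{-1}(Z^0)$ over $Z_2$ on which all the $G_P$ appear. Let $M$ be an open subset consisting of $f^{-1}(Z^0)$ and a sufficiently small dense open subset of each $G_P$. Then the canonical stack $\cM$ of $M$ has a smooth morphism to $\cZ$, whose image is a big open subset. Every prime divisor of $M$ is also a divisor on $X$. So a big open subset of $\cM$ embeds in $X_\reg$.

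After deforming $h$, we may assume that it meets $Z^0$ and lies in the image of $\cM$. The stack $\cM\times_\cZ\bP^1$ is smooth, and it is finite over $\cM\times\bP^1$. It is thus an orbifold that satisfies the hypotheses of Proposition \ref{prop:section}. We obtain a map $g:\bP^1\to\cM$ that lifts a finite cover of $h$, with $g^*T_{\cM/\cZ}$ ample of rank two. In the sequence
\[
0\to g^*T_{\cM/\cZ}\to g^*T_\cM\to g^*T_\cZ\to0 ,
\]
the last term is nef and has a positive summand. So $g$ is free and has at least three positive summands. By Lemma \ref{lem:embed}, a general deformation of $g$ is a smooth rational curve in $X_\reg$, a contradiction.

\emph{Step 3: conclusion.} Let $\omega$ be a nonzero rational form of top degree on $Z_1$. If a divisor $G\subset X$ dominates $P$ with multiplicity $k$, then $k\ge m_P$, and so
\[
\ord_G\varphi^*\omega\ge k\ord_P\omega+k-1\ge k\Bigl(\ord_P\omega+1-\frac1{m_P}\Bigr).
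\]
Along a divisor that dominates $Z_1$, the form $\varphi^*\omega$ is regular. By Lemma \ref{lem:holo}, $\varphi$ is almost holomorphic. Its general fiber $F_X$ is then a projective klt surface contained in $X$, and it contains a big open subset of $F$. General very ample curves on $F$ give a covering family of $K$-negative curves on $F_X$. So $K_{F_X}$ is not pseudo-effective, and Theorem \ref{thm:class} and Corollary \ref{cor:lc} apply to $F_X$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $X$ has no smooth rational curve. The $E_8$ points of the general fibers in Theorem \ref{thm:fibration} sweep out a codimension two component of the singular locus. At a general point of this component, $X$ is analytically the product of a surface quotient singularity and a smooth germ. Both the general fiber and a general complete intersection surface are transversal slices there. So the latter has an $E_8$ point, contrary to (2).
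\end{proof}

\begin{cor}\label{cor:three}
Let $X$ be a projective klt variety with $K_X$ not pseudo-effective. If $X$ is smooth in codimension two, or if $X$ is a rationally connected threefold, then it contains a smooth rational curve.
\end{cor}

\begin{proof}
The first case follows from Theorem B. In the second case, suppose that there is no such curve. Theorem \ref{thm:fibration} gives an almost holomorphic map to $\bP^1$ with rational fibers. An almost holomorphic map from a normal projective variety to a curve is a morphism. It has a section by \cite{GHS03}, and a section is a smooth rational curve.
\end{proof}

\section{Examples and questions}

We first give the negative answer to the existence part of \cite[Question 3.5]{Zhu16}.

\begin{example}
Take any data of type II and put $k=a+b$. Choose each of $q_2,\dots,q_k$ general on the preceding exceptional curve, so that $e_i=k+1-i$ for $i\le k$. Let $q_{k+1}=E_{k-1}\cap E_k$, and let $q_{k+2}$ be general on $E_{k+1}$. Then $(e_k,e_{k+1},e_{k+2})=(1,2,1)$. By Theorem A, the resulting surface has a single singular point, which is rational and lies on a smooth curve germ. Yet it contains no smooth rational curve. Varying $(a,b)$ gives infinitely many such surfaces.
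\end{example}

The surface displayed in the introduction can be checked without the classification.

\begin{example}
Let $X\subset\bP(1,3,4,5)$ be defined by $(u^2-wz)^2-x^3=w^9u$, where the coordinates are $w,u,x,z$ in this order. On the chart $w=1$, put $y=u^2-z$. Then $u=y^2-x^3$ and $z=u^2-y$, so this chart is $\bA^2$. Its complement is the integral curve $D=\{w=0,\ u^4=x^3\}$. The surface $X$ is normal and is smooth away from $p=(0:0:0:1)$. By adjunction $D\sim-K_X$. By Lemma \ref{lem:criterion}, $X$ has rational singularities and no smooth rational curve.

Near $p$, the curve $u=0$ is the quotient of the cusp $w^2=x^3$ by $\mu_5$, acting with weights $(1,4)$. Writing $w=t^3$ and $x=t^2$, we find that the ring of invariants is $\bC[t^5]$. So this curve is smooth at $p$.
\end{example}

The next example shows that condition (2) of Theorem B cannot be replaced by the existence of smooth curve germs on $X$ itself.

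\begin{example}\label{ex:product}
Let $F$ be any klt surface from Theorem \ref{thm:class}, and let $A$ be an abelian variety of positive dimension. Then $X=F\times A$ is klt, $K_X$ is not pseudo-effective, and every point lies on a smooth curve germ. All rational curves on $X$ lie in fibers over $A$, so none of them is smooth. In particular, every fiber allowed by Theorem \ref{thm:fibration} occurs in every dimension.
\end{example}

Zhuang also asked whether every rationally connected klt variety of dimension at least three contains a smooth rational curve \cite[Question 3.11]{Zhu16}. Our methods say nothing about this when $K_X$ is pseudo-effective. When it is not, Theorem \ref{thm:fibration} and Corollary \ref{cor:three} leave only the following case.

\begin{que}
Let $X$ be a rationally connected projective klt variety of dimension at least four. Suppose that it has an almost holomorphic fibration whose general fiber is a surface from Theorem \ref{thm:class}. Must $X$ contain a smooth rational curve?
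\end{que}

\end{document}
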